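\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bX}{\mathbf X}

\title{Capacity of Generic Linear Computation Broadcast:\\The Geometry of Signal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

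\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast, a server holds $d$ finite-field symbols and sends one message to $K$ users. User $k$ knows $m_k'$ linear combinations of the symbols and wants $m_k$ others. We determine the minimum broadcast cost for generic coefficients, for every $K$ and all dimensions, along every growing sequence of finite fields. It was previously known for at most three users and for certain symmetric parameters. Call the span of what a user knows and wants its signal space. The cost is the least average dimension of a random subspace that meets each signal space in at least $m_k$ dimensions on average. For generic signal spaces this is an explicit finite linear program in the dimensions, and in the symmetric case it has a closed form. The same expression is the asymptotic cost for arbitrary signal spaces, provided the side information lies generically inside them. Achievability extends asymptotic set alignment to arbitrary coefficients and to chains of subspaces. The converse extracts such a chain from any code. We also show that codes linear over the data field are generically suboptimal already for four users, and that with many users they can lose a factor of about $d/4$.
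\end{abstract}

\section{Introduction}\label{sec:intro}
How little can a server broadcast when each user already knows some linear functions of its data and wants some others? This is the linear computation broadcast problem of Sun and Jafar~\cite{SJ}. It is solved for two users~\cite{SJ} and for three~\cite{YJ3}, while for general $K$ it contains index coding. Yao and Jafar~\cite{YJ} therefore asked for the cost $\Delta$ of \emph{almost every} instance over a large field $\Fq$, with data dimension $d$, demand dimensions $m_k$, and side-information dimensions $m_k'$. The generic capacity is $1/\Delta$.

In the symmetric case $m_k=m$, $m_k'=m'$, with $m+m'<d<K(m+m')$ and $K\ge4$, they determined $\Delta$ when $K\ge d/\gcd(d,m+m')$ and when $m=m'=1$. For the other symmetric parameters their bounds are within a factor of two, and for unequal dimensions they gave bounds that do not match in general. Even the existence of a generic value was left open. Their alignment scheme also needs $q=p^e$ with $e\to\infty$, which excludes prime fields.

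We settle the generic problem for all parameters. The method comes from Sun's recent work on a different network, in which many users send to one server~\cite{Sun}. There, a configuration of subspaces is separated into a dense and a sparse part. Sets of unresolved differences are aligned on each part, and the same parts supply matching entropy inequalities. We identify the configuration that plays this role for broadcast, and extend the method from two parts of a generic symmetric configuration to any number of layers of an arbitrary one.

\emph{Two users as a warm-up.} Let $\cV$ be the $d$-dimensional space of linear forms in the data. The \emph{signal space} $\cE_k\le\cV$ is spanned by the forms that user $k$ knows or wants, and has dimension $n_k=m_k+m_k'$. Take two symmetric users with $n=m+m'\le d\le2n$. Generically, a user is satisfied by $m$ forms from its signal space, because the side information supplies the other $m'$. A form in $\cE_1\cap\cE_2$ serves both users, and this intersection has dimension $2n-d$. Using it first gives the cost
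\begin{equation}\label{eq:two}
2m-\min\{m,\,2n-d\}=\max\{m,\ d-2m'\},
\end{equation}
which is optimal~\cite{SJ,YJ}.

For $K$ users, sending a subspace $\cT\le\cV$ costs $\dim\cT$ and gives user $k$ a part of its signal of dimension $\dim(\cT\cap\cE_k)$. Allowing mixtures leads to
\begin{equation}\label{eq:Lambda}
\Lambda=\min\bigl\{\Ex\dim\cT\ :\ \Ex\dim(\cT\cap\cE_k)\ge m_k\text{ for every }k\bigr\},
\end{equation}
where the minimum is over probability distributions of a subspace $\cT\le\cV$. Time sharing does not achieve $\Lambda$. A user that receives a surplus on one instance of the data cannot use it to cover a shortage on another. Our scheme realizes the mixture inside a single instance, by revealing a fraction of each data coordinate. It aligns the unrevealed fractions so that fewer than $q^{m_k'}$ nonzero differences of user $k$'s signal remain possible, and generic side information then rules them out. We prove that no code does better.

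\subsection{Arbitrary dimensions: one finite linear program}
Theorem~\ref{thm:side} shows that $\Lambda$ is a lower bound for every instance. It is asymptotically achievable for \emph{any} signal spaces when the side information is generic within them. If the signal spaces are generic too, the possible intersection dimensions are given by the Littlewood--Richardson rule. Then~\eqref{eq:Lambda} becomes a linear program that depends only on $d$, $(m_k)$, and $(m_k')$ (Theorem~\ref{thm:main}). In particular, the generic cost always exists, is rational, and does not depend on the characteristic.

\subsection{Equal dimensions: a closed form for every $K$}
In the symmetric case, \eqref{eq:two} generalizes to $\Delta=\max\{am,\ d-bm'\}$, where $a$ and $b$ are the neighbors of $d/n$ in an explicit set of ratios (Theorem~\ref{thm:sym}). The value $dm/n$, found in~\cite{YJ} for $K\ge d/\gcd(d,n)$, is exact as soon as $K\ge d^2/(n(d-n))$. For example, five users suffice whenever $1.39\le d/n\le3.61$, however large $d$ is.

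\subsection{Linear codes: suboptimal from four users on}
Vector linear codes are optimal for at most three users~\cite{SJ,YJ3}. This fails for almost every four-user instance with $(d,m,m')=(3,1,1)$: the generic cost is $3/2$, and every $\Fq$-linear code costs at least $5/3$. With many users, $\Fq$-linear codes gain almost nothing over delivering all the data (Theorem~\ref{thm:linear}).

\subsection{Converse and connections}
\emph{Converse.} Any message orders the data into layers, from those it reveals most to those it reveals least. These layers form a distribution that is asymptotically feasible in~\eqref{eq:Lambda} (Section~\ref{sec:entropy}).

\emph{Connections.} Signal spaces, and the use of asymptotic alignment for this problem, are due to Yao and Jafar~\cite{YJ3,YJ}. Binning around aligned uncertainty sets, and matching it with a Brascamp--Lieb converse, are taken from~\cite{Sun}. So is the decomposition of equal-dimensional generic subspaces, which we quote as Lemma~\ref{lem:sun}. Alignment on monomials goes back to~\cite{CJ,Motahari}. Other recent work on computation broadcast gives a $K$-user achievable scheme~\cite{MT} and studies a wireless model~\cite{TJ}.

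\section{Problem Statement}\label{sec:model}
\subsection{Codes and capacity}
The data are a column $\bx\in\Fq^d$, and $\cV$ is the space of rows of length $d$. User $k\in[K]=\{1,\ldots,K\}$ knows $\mathbf A_k\bx$ and wants $\mathbf D_k\bx$, where $\mathbf A_k\in\Fq^{m_k'\times d}$ and $\mathbf D_k\in\Fq^{m_k\times d}$. After deleting redundant rows, we may assume that the $n_k=m_k+m_k'$ rows of these two matrices are independent. They span $\cE_k$, and the rows of $\mathbf A_k$ span $\cA_k\le\cE_k$. The problem depends only on these subspaces.

A code of block length $L$ acts on $\bX\in\Fq^{d\times L}$. The server sends $S=\phi(\bX)\in\mathcal S$ at cost $\log_q|\mathcal S|/L$, and user $k$ estimates $\mathbf D_k\bX$ from $(S,\mathbf A_k\bX)$. The encoder and decoders are unrestricted. A cost $R$ is achievable if some sequence of codes has limiting cost at most $R$ and vanishing error probability for uniform $\bX$. The infimum of achievable costs is $\Delta_q$, and the capacity is $1/\Delta_q$. Our codes have zero error, so the results also hold under the zero-error definition of~\cite{YJ}.

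Entropies use base $q$. For $\cU\le\cV$, we write $\cU\bX$ for the values of all forms in $\cU$ on the columns of $\bX$. Thus $H(\cU\bX)=L\dim\cU$.

\subsection{Generic capacity}
Fix $K$ and the dimensions, and let all $\mathbf A_k,\mathbf D_k$ have independent uniform entries. We assume $m_k+m_k'\le d$. Otherwise, replace $m_k'$ by $\min\{m_k',d\}$ and $m_k$ by $d-m_k'$, which with probability $1-O(1/q)$ deletes only redundant rows. We condition on the rank assumption above, another event of probability $1-O(1/q)$.

The \emph{generic cost} is $\Delta$ if $\Delta_q\to\Delta$ in probability along every sequence of prime powers $q\to\infty$. Constants in $O(\cdot)$ do not depend on $q$ or on its characteristic.

\section{Main results}\label{sec:results}
The first theorem makes no genericity assumption on the signal spaces.

\begin{theorem}[Generic side information]\label{thm:side}
Let $\Lambda$ be defined by~\eqref{eq:Lambda}.
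\begin{enumerate}
\item Every instance satisfies $\Delta_q\ge\Lambda$.
\item For $0<\epsilon<1$, there is $q_0=q_0(K,d,\epsilon)$ with the following property. Fix any prime power $q\ge q_0$ and any signal spaces $\cE_1,\ldots,\cE_K$, and let $\cA_k$ be a uniform $m_k'$-dimensional subspace of $\cE_k$. With probability at least $1-Kq^{-\epsilon}$, there is a zero-error code with $L=1$ and cost at most $\Lambda+3d\epsilon$.
\end{enumerate}
\end{theorem}

To evaluate $\Lambda$ generically, call an integer vector $(t;r_1,\ldots,r_K)$ a \emph{type} if
\[
0\le t\le d,\qquad \max\{0,\,t+n_k-d\}\le r_k\le\min\{t,n_k\}\quad\text{for every }k.
\]
Let $\lambda_k$ be the rectangular partition with $r_k$ rows of length $d-n_k-t+r_k$. The type is \emph{admissible} if the product of Schur functions $s_{\lambda_1}\cdots s_{\lambda_K}$ contains some $s_\lambda$ with $\lambda$ inside the rectangle of $t$ rows and $d-t$ columns. There are at most $(d+1)^{K+1}$ types, and the Littlewood--Richardson rule decides which are admissible.

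\begin{theorem}[Generic capacity]\label{thm:main}
For every $K$, $d$, $(m_k)$, and $(m_k')$, the generic cost exists and equals
\begin{equation}\label{eq:main}
\boxed{\ \Delta=\min\bigl\{\Ex\,t\ :\ \Ex\,r_k\ge m_k\text{ for every }k\bigr\},\ }
\end{equation}
where the minimum is over probability distributions on the admissible types.
\end{theorem}

For the symmetric case, put $\cR_2=\{1,2\}$ and $\cR_3=\{1,3/2,2,3\}$. For $K\ge4$, put
\[
\sigma_1=K,\qquad \sigma_{j+1}=K-\frac K{\sigma_j},\qquad \sigma_\pm=\frac{K\pm\sqrt{K(K-4)}}2,
\]
\[
\cR_K=\{1\}\cup\Bigl\{\sigma_j,\ \frac{\sigma_j}{\sigma_j-1}\ :\ j\ge1\Bigr\}\cup[\sigma_-,\sigma_+].
\]
These are the reciprocals of the nonzero balanced fractions of~\cite{Sun}. The two sequences converge to $\sigma_+$ and $\sigma_-$, so $\cR_K$ is closed.

\begin{theorem}[Symmetric generic capacity]\label{thm:sym}
Let $K\ge2$, $m_k=m$, $m_k'=m'$, and $n=m+m'\le d\le Kn$. Let $a$ be the largest element of $\cR_K$ with $a\le d/n$, and $b$ the smallest with $b\ge d/n$. Then
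\begin{equation}\label{eq:sym}
\boxed{\ \Delta=\max\{am,\ d-bm'\}.\ }
\end{equation}
\end{theorem}

Outside this range, the cost is known to be $\max\{0,d-m'\}$ for $d\le n$ and $Km$ for $d\ge Kn$~\cite{YJ}. For $K=2,3$, formula~\eqref{eq:sym} agrees with~\cite[Thm.~1]{YJ}. For $K=4$, the ratios
\[
1,\ \tfrac43,\ \tfrac32,\ \tfrac85,\ \ldots,\ 2,\ \ldots,\ \tfrac52,\ \tfrac83,\ 3,\ 4
\]
give infinitely many linear pieces. For instance, $(d,m,m')=(11,2,2)$ has $\Delta=16/3$, strictly between the bounds $5$ and $11/2$ of~\cite{YJ}. Whenever $d/n\in\cR_K$, both terms in~\eqref{eq:sym} equal $dm/n$. The condition $\sigma_-\le d/n\le\sigma_+$ is the same as $Kn(d-n)\ge d^2$.

\section{Set alignment in the signal spaces}\label{sec:set}
\subsection{Uncertainty sets and the condition for set alignment}
As in~\cite{Sun}, the message identifies the data up to an element of an \emph{uncertainty set} $\cZ\subseteq\Fq^d$. A larger set needs a shorter message. Let the rows of $\mathbf E_k$ be a basis of $\cE_k$. Two inputs with the same message give signals at user $k$ that differ by an element of $\mathbf E_k(\cZ-\cZ)$, where operations on sets are taken over all choices of elements. We want this set to be small enough for the side information to resolve.

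\begin{lemma}[Set alignment gives broadcast codes]\label{lem:code}
Fix the signal spaces and a nonempty $\cZ\subseteq\Fq^d$ such that
\begin{equation}\label{eq:align}
|\mathbf E_k(\cZ-\cZ)|\le q^{(1-\epsilon)m_k'}\qquad\text{for every }k.
\end{equation}
There is an encoder with $L=1$, depending only on $\cZ$, of cost at most
\[
d-\log_q|\cZ|+\log_q(1+d\ln q).
\]
If each $\cA_k$ is uniform in $\cE_k$, then with probability at least $1-Kq^{-\epsilon}$ all users decode with zero error.
\end{lemma}
\begin{proof}
\emph{Encoding.} Draw $N=\lceil q^d\,d\ln q/|\cZ|\rceil$ independent uniform translates of $\cZ$. They miss a given point with probability $(1-|\cZ|/q^d)^N<q^{-d}$, so some choice covers $\Fq^d$. Fix it, and send the index of the first translate containing $\bx$. The cost bound follows from $N\le(1+d\ln q)q^d/|\cZ|$.

\emph{Decoding.} Write $\mathbf A_k=\mathbf B_k\mathbf E_k$. If two inputs give user $k$ the same message and the same side information, their signal difference lies in $\mathbf E_k(\cZ-\cZ)\cap\ker\mathbf B_k$. The user decodes with zero error if this intersection is $\{\boldsymbol0\}$.

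The kernel is a uniform $m_k$-dimensional subspace of $\Fq^{n_k}$. It contains a given nonzero vector with probability $(q^{m_k}-1)/(q^{n_k}-1)\le q^{-m_k'}$. If $m_k'=0$, then~\eqref{eq:align} leaves no nonzero difference. Otherwise, a union bound gives failure probability at most $q^{-\epsilon m_k'}\le q^{-\epsilon}$. Sum over the users.
\end{proof}

\subsection{A first example: interval alphabets}
\begin{example}[Four planes in three dimensions]\label{ex:planes}
Let $K=4$, $(d,m,m')=(3,1,1)$, and $q=p$. Each signal space vanishes on one line of data vectors. Generically, coordinates can be chosen so that these lines are the three axes and the line through $(1,1,1)$. The four signals are then
\[
(x_2,x_3),\qquad(x_1,x_3),\qquad(x_1,x_2),\qquad(x_1-x_3,\ x_2-x_3).
\]
Each user knows one random combination of its two signal coordinates.

Put $h=\lfloor p^{1/2-\epsilon}\rfloor$ with $0<\epsilon<1/2$. View each $x_i$ as an integer in $\{0,\ldots,p-1\}$, and broadcast the three numbers $\lfloor x_i/h\rfloor$. Every unresolved signal difference lies in $\{-2h,\ldots,2h\}^2$. The side information misses a given nonzero difference with probability at most $1/p$. Hence all users decode with probability at least $1-4(4h+1)^2/p$, which tends to one. The cost is $3/2+3\epsilon+o(1)$.
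\end{example}

In~\eqref{eq:Lambda}, this code corresponds to taking $\cT=\{\boldsymbol0\}$ or $\cT=\cV$ with equal probability.

\section{Asymptotic set alignment}\label{sec:asymptotic}
Intervals work in Example~\ref{ex:planes} because all signal coefficients are $0$ or $\pm1$. In general, we are given a list $a_1=1,a_2,\ldots,a_\chi\in\Fq$, possibly with repetitions, and need sets that grow little under
\[
\Gamma(\cY)=a_1(\cY-\cY)+\cdots+a_\chi(\cY-\cY).
\]
The construction in~\cite{Sun} takes bounded combinations of monomials in independent random entries, and uses their randomness to show that the combinations are distinct. Our coefficients may satisfy any relations. We therefore first find one set of bounded size with small growth, and then add independent dilates of it. This also treats all prime powers in one argument.

\begin{lemma}[Alignment for arbitrary coefficients]\label{lem:sets}
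For $\chi\ge1$ and $0<\epsilon<1$, there is $c=c(\chi,\epsilon)$ with the following property. For every $q$ and every list as above, there are sets $\cZ(\alpha)\subseteq\Fq$, $0\le\alpha<1$, nested increasingly in $\alpha$, such that
\[
|\Gamma(\cZ(\alpha))|\le q^\alpha,\qquad |\cZ(\alpha)|\ge q^{(1-\epsilon)\alpha}/c.
\]
\end{lemma}
\begin{proof}
\emph{A bounded set.} We use the standard F{\o}lner pigeonhole argument. Let $\cP_0=\{0,1\}$ and $\cP_{j+1}=\Gamma(\cP_j)\supseteq\cP_j$. An element of $\cP_j$ is a sum of at most $(2\chi)^j$ signed monomials of degree $j$ in $a_1,\ldots,a_\chi$. There are at most $(j+1)^\chi$ such monomials, so
\[
\ln|\cP_j|\le(j+1)^\chi\ln\bigl(2(2\chi)^j+1\bigr).
\]
The right side grows polynomially in $j$. Choose $J=J(\chi,\epsilon)$ at which it is smaller than $(1-\epsilon)^{-J}\ln2$. Then some $j<J$ has $\ln|\cP_j|\ge(1-\epsilon)\ln|\cP_{j+1}|$. For $\cP=\cP_j$ and $G=|\Gamma(\cP)|$, we obtain
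\[
0\in\cP,\qquad |\cP|\ge G^{1-\epsilon},\qquad 2\le G\le c(\chi,\epsilon).
\]

\emph{Independent dilates.} Let $\cY_0=\{0\}$ and $\cY_\ell=\cY_{\ell-1}+\gamma_\ell\cP$, with $\gamma_\ell\in\Fq$ to be chosen. The operation $\Gamma$ commutes with sums and dilations, so
\[
|\cY_\ell-\cY_\ell|\le|\Gamma(\cY_\ell)|\le G^\ell.
\]
There are at most $G^\ell$ quotients $y/u$ with $y\in\cY_{\ell-1}-\cY_{\ell-1}$ and $0\ne u\in\cP-\cP$. While $G^\ell<q$, choose $\gamma_\ell$ different from all of them. The sums defining $\cY_\ell$ are then distinct, and $|\cY_\ell|=|\cP|^\ell\ge G^{(1-\epsilon)\ell}$.

Finally, set $\cZ(\alpha)=\cY_\ell$ for the largest $\ell$ with $G^\ell\le q^\alpha$. Since $G^\ell>q^\alpha/c$, both bounds follow.
\end{proof}

\section{Geometry of the signal spaces}\label{sec:geometry}
We first show that the minimum in~\eqref{eq:Lambda} is attained on a chain. We then evaluate it for generic signal spaces and prove the entropy bound for the converse. We will use the inequality
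\begin{equation}\label{eq:super}
\dim(\cT\cap\cE)+\dim(\cT'\cap\cE)\le\dim(\cT\cap\cT'\cap\cE)+\dim((\cT+\cT')\cap\cE),
\end{equation}
which holds because $(\cT\cap\cE)+(\cT'\cap\cE)\le(\cT+\cT')\cap\cE$. It is an equality for $\cE=\cV$.

\subsection{Chains and coordinates by layer}
\begin{example}[Unequal demands]\label{ex:chain}
Let $K=d=4$, $(m_k)=(2,1,1,1)$, and $m_k'=1$ for every $k$. Generically, $\cE_1$ is a hyperplane, and the planes $\cE_2,\cE_3,\cE_4$ meet pairwise in zero and cut $\cE_1$ in three independent lines. Give probability $1/3$ to each member of the chain $\{\boldsymbol0\}\le\cE_1\le\cV$. The mean intersection dimensions are $(2,1,1,1)$, and the mean dimension is $7/3$.

This is optimal. For any $\cT$, put $t=\dim\cT$ and $r_k=\dim(\cT\cap\cE_k)$. If $\cT\le\cE_1$, then $r_1=t$ and $r_2+r_3+r_4\le t$. Otherwise, $r_1=t-1$ and $r_2+r_3+r_4\le3t/2\le t+2$. In both cases $2r_1+r_2+r_3+r_4\le3t$, so $3\Lambda\ge7$. For comparison, \cite[Cor.~1]{YJ} gives the bounds $2$ and $8/3$.
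\end{example}

In the example, three coordinates belong to $\cT$ with probability $2/3$ and the fourth with probability $1/3$. These are the fractions that the scheme will reveal.

\begin{lemma}[Coordinates by layer]\label{lem:chain}
For any signal spaces, there are a basis $\bv_1,\ldots,\bv_d$ of $\cV$, numbers $1\ge\theta_1\ge\cdots\ge\theta_d\ge0$, and sets $J_k\subseteq[d]$ of size $n_k$ such that
\begin{equation}\label{eq:theta}
\sum_{j=1}^d\theta_j=\Lambda,\qquad \sum_{j\in J_k}\theta_j\ge m_k,
\end{equation}
and each $\cE_k$ has a basis of the form
\begin{equation}\label{eq:echelon}
\sum_{i\le j}c_{kji}\bv_i,\qquad j\in J_k.
\end{equation}
\end{lemma}
\begin{proof}
The program~\eqref{eq:Lambda} is feasible, by $\cT=\cV$, and has finitely many variables. Among its minimizers, choose one that maximizes $\Ex(\dim\cT)^2$. Suppose its support contains incomparable $\cT,\cT'$. Move equal positive masses from them to $\cT\cap\cT'$ and $\cT+\cT'$. By~\eqref{eq:super}, this preserves feasibility and the mean dimension, while it strictly increases the second moment. Hence the support is a chain.

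Extend the chain to a complete flag $\cV_j=\operatorname{span}(\bv_1,\ldots,\bv_j)$, and put $\theta_j=\Pr\{\dim\cT\ge j\}$. Let $J_k$ be the set of $j$ at which $\dim(\cV_j\cap\cE_k)$ increases. Then $\Ex\dim\cT=\sum_j\theta_j$ and $\Ex\dim(\cT\cap\cE_k)=\sum_{j\in J_k}\theta_j$, which gives~\eqref{eq:theta}. One new vector of $\cV_j\cap\cE_k$ for each $j\in J_k$ gives~\eqref{eq:echelon}.
\end{proof}

\subsection{Generic signal spaces}
\subsubsection{Arbitrary dimensions}
Admissible types describe the subspaces that exist over the algebraic closure $\overline{\mathbb F}_q$. Some of these subspaces are not defined over $\Fq$, but this does not change the value of the program.

\begin{lemma}[The generic value]\label{lem:generic}
Let $\cE_k$ be independent uniform subspaces of dimensions $n_k$. With probability $1-O(1/q)$, $\Lambda$ equals the right side of~\eqref{eq:main}.
\end{lemma}
The proof is in Appendix~\ref{app:generic}.

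\subsubsection{Equal dimensions}
Consider $K$ subspaces $\cE_k$ of a space $\cU$, each of dimension $\dim\cU/\sigma$. They are \emph{balanced with ratio $\sigma$} if
\[
\frac1K\sum_k\dim(\cT\cap\cE_k)\le\frac{\dim\cT}\sigma\qquad\text{for every }\cT\le\cU.
\]
We quote the following result, with ratios in place of their reciprocals.

\begin{lemma}[{Sun~\cite[Lem.~4]{Sun}}]\label{lem:sun}
Let $K,n,d,a,b$ be as in Theorem~\ref{thm:sym}, and let the $\cE_k$ be independent uniform $n$-dimensional subspaces of $\cV$. The following holds with probability tending to one as $q\to\infty$ through any prime powers.
\begin{enumerate}
\item If $a=b$, the subspaces are balanced with ratio $d/n$.
\item If $a<b$, there is a decomposition $\cV=\cV_+\oplus\cV_-$ such that $\cE_k=(\cE_k\cap\cV_+)\oplus(\cE_k\cap\cV_-)$ for every $k$. The subspaces $\cE_k\cap\cV_+$ are balanced in $\cV_+$ with ratio $a$, and the subspaces $\cE_k\cap\cV_-$ are balanced in $\cV_-$ with ratio $b$.
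\end{enumerate}
\end{lemma}

\subsection{Entropy bounds for the converse}\label{sec:entropy}
\begin{example}[Converse for four planes]
In Example~\ref{ex:planes}, the first three signals cover every coordinate twice. Shearer's inequality gives $2H(\bX\mid S)\le\sum_{k\le3}H(\cE_k\bX\mid S)$. For a zero-error code each term on the right is at most $L$, since $L$ symbols of side information resolve it. Hence $H(S)=3L-H(\bX\mid S)\ge3L/2$.
\end{example}

General signal spaces admit no such covering. The next lemma replaces it by showing that any message is dominated by a random subspace with the same total information.

\begin{lemma}[A message defines a chain]\label{lem:entropy}
Let $\bX$ be uniform on $\Fq^{d\times L}$, let $S$ be a function of $\bX$, and put $g(\cU)=I(S;\cU\bX)/L$. There is a random subspace $\cT\le\cV$ such that
\begin{equation}\label{eq:entropy}
g(\cU)\le\Ex\dim(\cT\cap\cU)\qquad\text{for every }\cU\le\cV,
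\end{equation}
with equality for $\cU=\cV$.
\end{lemma}
\begin{proof}
For $\cU\le\cU'$, the difference $g(\cU')-g(\cU)=I(S;\cU'\bX\mid\cU\bX)/L$ lies between $0$ and $\dim\cU'-\dim\cU$. For any $\cU,\cU'$, the variable $(\cU\cap\cU')\bX$ is a function of $\cU\bX$ and also of $\cU'\bX$. Since $g(\cU)=\dim\cU-H(\cU\bX\mid S)/L$, submodularity of entropy gives
\begin{equation}\label{eq:gsuper}
g(\cU)+g(\cU')\le g(\cU\cap\cU')+g(\cU+\cU').
\end{equation}

Start with $\cT_0=\{\boldsymbol0\}$. While $\cT_{i-1}\ne\cV$, choose $\cT_i$ strictly containing $\cT_{i-1}$ to maximize
\[
\vartheta_i=\frac{g(\cT_i)-g(\cT_{i-1})}{\dim\cT_i-\dim\cT_{i-1}}\in[0,1].
\]
The process ends at some $\cT_s=\cV$. The slope from $\cT_{i-1}$ to $\cT_{i+1}$ is a weighted average of $\vartheta_i$ and $\vartheta_{i+1}$, and is at most $\vartheta_i$. Hence $\vartheta_{i+1}\le\vartheta_i$. Set $\vartheta_0=1$ and $\vartheta_{s+1}=0$, and let $\cT=\cT_i$ with probability $\vartheta_i-\vartheta_{i+1}$ for $0\le i\le s$.

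Fix $\cU$ and write $\cU_i=\cU\cap\cT_i$. Apply~\eqref{eq:gsuper} to $\cU_i$ and $\cT_{i-1}$, and then use the maximality of $\vartheta_i$:
\[
g(\cU_i)-g(\cU_{i-1})\le g(\cU_i+\cT_{i-1})-g(\cT_{i-1})\le\vartheta_i(\dim\cU_i-\dim\cU_{i-1}).
\]
Summing over $i$, and then summing by parts, gives $g(\cU)\le\sum_i(\vartheta_i-\vartheta_{i+1})\dim\cU_i$. This is~\eqref{eq:entropy}. For $\cU=\cV$, each step is an equality.
\end{proof}

\begin{remark}[Connections with entropy inequalities]
Lemma~\ref{lem:entropy} is a primal form of the finite-field Brascamp--Lieb inequality; see~\cite{Christ} and~\cite[Lem.~5]{Sun}. The chain in its proof is a filtration of Harder--Narasimhan type~\cite{HN}. We include the argument because it handles all block lengths directly and produces the distribution needed in~\eqref{eq:Lambda}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:side}--\ref{thm:sym}}\label{sec:proof}
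\subsection{Achievability}
Fix the signal spaces, apply Lemma~\ref{lem:chain}, and use the data coordinates $x_j=\bv_j\bx$. Form the list consisting of $1$ and all coefficients $c_{kji}$ in~\eqref{eq:echelon}, with multiplicity, padded with zeros to length $\chi=Kd^2+1$. Apply Lemma~\ref{lem:sets} to this list and set
\[
\alpha_j=(1-\epsilon)(1-\theta_j),\qquad \cZ=\cZ(\alpha_1)\times\cdots\times\cZ(\alpha_d).
\]
This set does not depend on the subspaces $\cA_k$.

\emph{Alignment.} Let $\boldsymbol\delta\in\cZ-\cZ$. For $i\le j$ we have $\alpha_i\le\alpha_j$, so $\delta_i\in\cZ(\alpha_j)-\cZ(\alpha_j)$. In the basis~\eqref{eq:echelon}, coordinate $j$ of user $k$'s signal difference therefore satisfies
\[
\sum_{i\le j}c_{kji}\delta_i\in\Gamma(\cZ(\alpha_j)),
\]
with the unused terms of $\Gamma$ set to zero. By~\eqref{eq:theta},
\[
\log_q|\mathbf E_k(\cZ-\cZ)|\le\sum_{j\in J_k}\alpha_j\le(1-\epsilon)(n_k-m_k)=(1-\epsilon)m_k'.
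\]
Thus~\eqref{eq:align} holds.

\emph{Cost.} Lemma~\ref{lem:sets} and~\eqref{eq:theta} give $\log_q|\cZ|\ge(1-\epsilon)^2(d-\Lambda)-d\log_qc$. The code of Lemma~\ref{lem:code} therefore costs at most
\[
\Lambda+2d\epsilon+d\log_qc+\log_q(1+d\ln q).
\]
The last two terms sum to at most $d\epsilon$ once $q\ge q_0(K,d,\epsilon)$. This proves part~2 of Theorem~\ref{thm:side}.

\subsection{Converse}
Fix any instance and a sequence of codes with vanishing error and limiting cost at most $R$. Fano's inequality gives
\[
H(\cE_k\bX\mid S)\le H(\mathbf A_k\bX)+H(\mathbf D_k\bX\mid S,\mathbf A_k\bX)\le(m_k'+o(1))L.
\]
Hence $g(\cE_k)\ge m_k-o(1)$, while $g(\cV)=H(S)/L\le R+o(1)$. For each code, Lemma~\ref{lem:entropy} gives a distribution with
\[
\Ex\dim\cT\le R+o(1),\qquad \Ex\dim(\cT\cap\cE_k)\ge m_k-o(1).
\]
There are finitely many subspaces, so a subsequence of these distributions converges. Its limit is feasible in~\eqref{eq:Lambda}. Thus $R\ge\Lambda$, which is part~1 of Theorem~\ref{thm:side}.

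\subsection{Completing the proofs}
\emph{Theorem~\ref{thm:main}.} In the generic model the signal spaces are independent and uniform. Given them, each $\cA_k$ is uniform in $\cE_k$. Theorem~\ref{thm:side} gives $\Delta_q-\Lambda\to0$ in probability, and Lemma~\ref{lem:generic} identifies $\Lambda$.

\emph{Theorem~\ref{thm:sym}.} It remains to evaluate $\Lambda$ on the event of Lemma~\ref{lem:sun}. Write $r(\cT)=\frac1K\sum_k\dim(\cT\cap\cE_k)$. Every feasible distribution has $\Ex\,r(\cT)\ge m$.

If $a=b=d/n$, balance gives $\Lambda\ge dm/n$. Equality is attained by taking $\cT=\cV$ with probability $m/n$ and $\cT=\{\boldsymbol0\}$ otherwise.

If $a<b$, put $d_\pm=\dim\cV_\pm$, so that $n=d_+/a+d_-/b$. For $\cT\le\cV$, let $\cT_+=\cT\cap\cV_+$, and let $\cT_-$ be the projection of $\cT$ onto $\cV_-$ along $\cV_+$. Their dimensions add up to $\dim\cT$. On $\cT\cap\cE_k$, this projection has kernel $\cT_+\cap\cE_k$ and image inside $\cT_-\cap\cE_k$. Balance of the two components gives $r(\cT)\le\dim\cT_+/a+\dim\cT_-/b$. Using $a<b$ and $\dim\cT_+\le d_+$, we obtain
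\begin{equation}\label{eq:twobounds}
r(\cT)\le\frac{\dim\cT}a,\qquad r(\cT)\le n-\frac{d-\dim\cT}b.
\end{equation}
Taking expectations gives $\Lambda\ge am$ and $\Lambda\ge d-bm'$.

The first inequality in~\eqref{eq:twobounds} is tight at $\{\boldsymbol0\}$ and $\cV_+$, and the second at $\cV_+$ and $\cV$. These three subspaces give every user $0$, $d_+/a$, and $n$ dimensions, respectively. If $m\le d_+/a$, the mixture of the first two that gives every user $m$ costs $am$. Otherwise, the corresponding mixture of the last two costs $d-bm'$. This proves~\eqref{eq:sym}. \hfill$\square$

\section{Discussion}\label{sec:discussion}
\emph{The value of generic side information.} The converse uses only the size of the side information. For fixed signal spaces, $m_k'$ generic combinations are therefore asymptotically as useful as $m_k'$ symbols that the server designs and sends privately. Theorem~\ref{thm:side} also covers fixed demands $\mathbf D_k$ with uniform $\mathbf A_k$. In that model, given $\cE_k$, the space $\cA_k$ is a uniform complement of the demand space, and complements form a fraction $1-O(1/q)$ of the $m_k'$-dimensional subspaces. For side information in special position, as in ordinary index coding, we claim only the lower bound.

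\emph{The loss of linear codes.} Call a code \emph{linear} if its encoder is $\Fq$-linear, with any block length. Nonlinear codes are known to beat linear ones on specially constructed index coding instances~\cite{LS}. Here the separation holds on almost every instance with suitable dimensions.

\begin{theorem}[Generic loss of linear codes]\label{thm:linear}
Consider the symmetric generic model.
\begin{enumerate}
\item For $K=4$ and $(d,m,m')=(3,1,1)$, we have $\Delta=3/2$. With probability $1-O(1/q)$, linear codes achieve no cost below $5/3$.
\item Fix $m\ge1$, $m'$, $d>m+m'$, and $\epsilon>0$. For every sufficiently large fixed $K$, we have $\Delta=dm/(m+m')$. With probability $1-O(1/q)$, linear codes achieve no cost below $d-m'-\epsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:linear}. By~\cite{SJ,YJ3}, four is the smallest number of users for which a separation is possible. The cost $d-m'$ in part~2 is that of letting every user decode all the data. For $m=1$ and $m'=\lfloor d/2\rfloor$, it exceeds $\Delta$ by a factor greater than $d/4$. The alignment scheme of~\cite{YJ} escapes this bound by working over the prime subfield. Over a prime field there is no smaller subfield, so nonlinear coding is necessary.

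\appendix
\section{Proof of Lemma~\ref{lem:generic}}\label{app:geometry}\label{app:generic}
Say that subspaces $\cE_k$ \emph{realize} a type if some $t$-dimensional $\cT$ has $\dim(\cT\cap\cE_k)\ge r_k$ for all $k$. We use the following standard fact of Schubert calculus.

\begin{quote}
\emph{Over an algebraically closed field of any characteristic, an admissible type is realized by all subspaces of dimensions $n_1,\ldots,n_K$, and an inadmissible type is not realized by general ones.}
\end{quote}

Indeed, the $k$th condition defines the Schubert variety of $\lambda_k$ in the Grassmannian. Admissibility says that the product of these Schubert classes is nonzero~\cite[Sec.~14.7]{Fulton}, and a nonzero product forces a nonempty intersection. General translates intersect properly in every characteristic~\cite[Thm.~2]{Kleiman}. A nonempty proper intersection has nonzero class, so a zero product forces an empty general intersection.

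Write $\Delta_\star$ for the right side of~\eqref{eq:main}.

\emph{Inadmissible types are absent.} Fix an inadmissible type, and let $\cE_k$ be the row space of $\mathbf E_k\in\Fq^{n_k\times d}$. At full rank, the $k$th condition says that the rows of $\mathbf E_k$ have rank at most $n_k-r_k$ modulo $\cT$. These rank conditions are closed and defined over $\mathbb Z$, and the Grassmannian is projective over $\mathbb Z$. By elimination, the matrices for which such a $\cT$ exists over an algebraic closure are the common zeros of finitely many integer polynomials, which depend only on the dimensions and the type.

By the quoted fact, in each characteristic at least one of these polynomials is nonzero. The Schwartz--Zippel lemma shows that the type is realized with probability $O(1/q)$, uniformly in the characteristic. There are finitely many types. Hence, with probability $1-O(1/q)$, the type $(\dim\cT;\dim(\cT\cap\cE_1),\ldots,\dim(\cT\cap\cE_K))$ of every $\cT\le\cV$ is admissible. On this event, $\Lambda\ge\Delta_\star$.

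\emph{Extremal subspaces are defined over $\Fq$.} Linear programming duality gives
\begin{equation}\label{eq:dual}
\Lambda=\max_{\boldsymbol w\ge0}\Bigl\{\sum_kw_km_k-\max_{\cT\le\cV}\Phi_{\boldsymbol w}(\cT)\Bigr\},\qquad
\Phi_{\boldsymbol w}(\cT)=\sum_kw_k\dim(\cT\cap\cE_k)-\dim\cT.
\end{equation}
Extend scalars to $\overline{\mathbb F}_q$. The function $\Phi_{\boldsymbol w}$ still takes finitely many values. By~\eqref{eq:super}, the sum of two maximizers is a maximizer, so there is a unique largest one. The coordinatewise map $x\mapsto x^q$ preserves dimensions and fixes each extended $\cE_k$, so it fixes this largest maximizer. It then fixes its reduced echelon basis, whose entries must lie in $\Fq$.

Thus the inner maximum in~\eqref{eq:dual} is the same over $\Fq$ and $\overline{\mathbb F}_q$. By the quoted fact, it is at least $\sum_kw_kr_k-t$ for every admissible type. Averaging over an optimal distribution in~\eqref{eq:main} shows that it is at least $\sum_kw_km_k-\Delta_\star$. Hence $\Lambda\le\Delta_\star$. \hfill$\square$

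\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}
The values of $\Delta$ follow from Theorem~\ref{thm:sym}. Regard the data as an element of $\Fq^d\otimes\Fq^L$, and let $\mathbf M$ be the matrix of a linear encoder. Write its rank as $RL$, so that the cost is at least $R$. Given the message and the side information, a demand is uniform on an affine space. A user therefore either can decode every input or errs with probability at least $1/2$. We may thus assume zero error.

\subsection{Four users}
Let $\mathcal M\le\cV\otimes\Fq^L$ be the row space of $\mathbf M$. Decoding requires $\cE_k\otimes\Fq^L\le\mathcal M+\cA_k\otimes\Fq^L$. Hence $\mathcal M$ contains a complement $\cC_k$ of $\cA_k\otimes\Fq^L$ in $\cE_k\otimes\Fq^L$. Each $\cC_k$ has dimension $L$, so
\[
\dim(\cC_1\cap\cC_l)\ge(2-R)L,\qquad l=2,3,4.
\]

With probability $1-O(1/q)$, the spaces $\cE_1\cap\cE_l$ are three distinct lines in the plane $\cE_1$. Choose spanning vectors with $\bv_2+\bv_3+\bv_4=\boldsymbol0$. Every element of $\cC_1\cap\cC_l$ has the form $\bv_l\otimes\bu_l$. If three such elements sum to zero, then $\bu_2=\bu_3=\bu_4=\bu$ for some $\bu$. In that case $\cC_1$ contains $\cE_1\otimes\bu$, and hence $\cA_1\otimes\bu$, which forces $\bu=\boldsymbol0$.

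The three intersections are therefore independent subspaces of $\cC_1$. This gives $3(2-R)L\le L$, that is, $R\ge5/3$.

\subsection{Many users}
Put $c=d-m-m'\ge1$. For a $d\times j$ matrix $\mathbf G$, let $\rho(\mathbf G)=\operatorname{rank}\bigl(\mathbf M(\mathbf G\otimes\mathbf I_L)\bigr)$. Let $\rho_j$ be this rank when the entries of $\mathbf G$ are independent indeterminates, so that $\rho(\mathbf G)\le\rho_j\le RL$. Submodularity of rank and symmetry among the columns make $\rho_j$ concave in $j$. Since $\rho_0=0$,
\begin{equation}\label{eq:concave}
\rho_c\ge\frac c{c+m}\,\rho_{c+m}.
\end{equation}

\emph{Decoding.} Let the $c$ columns of $\mathbf G_k$ be a uniformly chosen basis of $\ker\mathbf E_k$, and let the $c+m$ columns of $\mathbf G_k'$ be a basis of $\ker\mathbf A_k$. User $k$ decodes exactly when $\ker\mathbf M$ has the same intersection with $\ker\mathbf A_k\otimes\Fq^L$ as with $\ker\mathbf E_k\otimes\Fq^L$. Comparing dimensions gives
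\begin{equation}\label{eq:decode}
\rho(\mathbf G_k)+mL=\rho(\mathbf G_k')\le\rho_{c+m}.
\end{equation}

\emph{The rank cannot drop much at many users.} Put $D=dc$, fix an integer $h\ge1$, and let $K\ge K_0=\binom{h+D}D$. View $\mathbf G_1,\ldots,\mathbf G_{K_0}$ as points of $\Fq^D$. They are independent and uniform, up to conditioning on full rank. The determinant that evaluates the $K_0$ monomials of degree at most $h$ at $K_0$ points is a nonzero polynomial of degree at most $hK_0$. Hence, with probability $1-O(1/q)$, no nonzero polynomial of degree at most $h$ vanishes at all the points. This event involves neither $\mathbf M$ nor $L$.

Choose $\rho_c$ columns of $\mathbf M(\mathbf G\otimes\mathbf I_L)$ that are independent for an indeterminate $d\times c$ matrix $\mathbf G$. They form a matrix $\mathbf B(\mathbf G)$ with entries linear in $\mathbf G$. If $\bu$ is a nonzero vector of $\rho_c$ polynomials of degree at most $h-1$, then $\mathbf B\bu$ is nonzero and has degree at most $h$. On the event above, the linear map
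\[
\bu\longmapsto\bigl(\mathbf B(\mathbf G_k)\,\bu(\mathbf G_k)\bigr)_{k\le K_0}
\]
is therefore injective. Its $k$th component lies in a space of dimension at most $\rho(\mathbf G_k)$, so
\begin{equation}\label{eq:interpolate}
\frac1{K_0}\sum_{k\le K_0}\rho(\mathbf G_k)\ge\frac{\rho_c}{K_0}\binom{h-1+D}D=\frac h{h+D}\,\rho_c.
\end{equation}

\emph{Cost.} Average~\eqref{eq:decode} over $k\le K_0$, and apply~\eqref{eq:interpolate} and~\eqref{eq:concave}:
\[
\rho_{c+m}\ge mL+\frac h{h+D}\cdot\frac c{c+m}\,\rho_{c+m}.
\]
Since $c+m=d-m'$, this gives
\[
R\ge\frac{\rho_{c+m}}L\ge\frac{m(d-m')}{m+cD/(h+D)}.
\]
The right side exceeds $d-m'-\epsilon$ for sufficiently large $h$. \hfill$\square$

\end{document}
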